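\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\No}{N}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\vL}{\varLambda}
\newcommand{\exend}{\hfill $\Diamond$}

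\begin{document}

\title[One translation determines the field]{Power-free points in
  number fields:\\[2mm] One translation determines the field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Number-theoretic shift spaces, Rigidity, Common factors,
  Kronecker equivalence}
\subjclass[2020]{37B10, 37B05, 11R04, 11R45}

\begin{abstract}
  The $k$-free integers of a number field $K$ of degree $n$ generate a
  $\ZZ^n$-shift. We prove that a single translation, viewed as a
  homeomorphism of the Cantor set, already determines $K$ and $k$. In
  fact, every injective or surjective continuous map between two such
  shifts that intertwines one non-zero translation with another is
  affine, and comes from an embedding of fields. We also characterise
  the existence of common factors for subactions in terms of Kronecker
  equivalence. In particular, every non-trivial factor of the full
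  action determines $K$ and $k$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Sieving a lattice produces point sets that matter to number theory and
dynamics alike. The square-free integers and the visible lattice
points are the classic instances \cite{BMP,Sarnak}, and the $k$-free
integers of a number field $K$ are a natural generalisation
\cite{CV,BBHLN}. Their translates generate a shift space $\XX_{K,k}$,
on which the ring of integers $\cO_K\simeq\ZZ^n$ acts. Recent work on
such systems includes \cite{Ara,Cel,DHK}.

Here, we ask how much of the arithmetic survives in the dynamics. For
quadratic fields, Baake, Bustos and Nickel \cite{BBN} computed the
normaliser of the action. They combined it with entropy to tell many
of the shifts apart, and suggested that most or all of them are
independent, in the sense that none is a factor of another. Gundlach
and Kl\"uners \cite{GK} then settled these matters for all number
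fields. They showed that the normaliser is generated by translations,
units and field automorphisms, and that $\XX_{L,\ell}$ is a factor of
$\XX_{K,k}$ only if $K\simeq L$ and $k=\ell$. These results use the
action of the entire lattice, and they compare entire shifts. We show
that far less information is needed in both respects.

First, one translation is enough. Fix $0\ne v\in\cO_K$, forget the
rest of the action, and consider $T_v\colon S\mapsto S+v$ as a single
homeomorphism of a Cantor set. For $K\ne\QQ$, it has infinite entropy,
and there is no obvious reason why it should remember even the degree
of $K$. Indeed, all non-zero translations of all full shifts
$\{0,1\}^{\ZZ^n}$ with $n\geqslant 2$ are conjugate to each other.
Nevertheless, we prove in Theorem~\ref{thm:main} that a continuous map
$\phi\colon\XX_{K,k}\to\XX_{L,\ell}$ with
$\phi\circ T_v=T_w\circ\phi$ must be of the form
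\[
   \phi(S) \, = \, y_0 + u\,\tau(S),
   \qquad \text{with $y_0,u\in\cO_L$ and a field embedding
   $\tau\colon K\to L$},
\]
as soon as it is injective or surjective. For $v=w=1$, this says that
embeddings of dynamical systems, taken modulo translations, are the
same as embeddings of fields. So, the homeomorphism $T_1$ determines
$K$ and $k$, its centraliser is $\cO_K\rtimes\Aut(K)$, and the
subfields of $K$ can be read off from its subsystems. The normaliser
and factor theorems of \cite{BBN,GK} are special cases. Number fields
have been recovered from dynamical systems before
\cite{CLMS,BT}, but from actions of groups or monoids of infinite
rank. Here, the acting group is $\ZZ$.

Second, an arbitrarily small part of the system is enough. We show
that two $k$-free shifts with a non-trivial common factor must come
from the same field and the same exponent. This is the full-rank case
of Theorem~\ref{thm:common}, which covers subactions of every rank. In
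rank one, a new phenomenon appears: suitable powers of $T_v$ and $T_w$
have a non-trivial common factor if and only if $k=\ell$ and the two
fields are Kronecker equivalent in the sense of Jehne \cite{Jehne}.
This can happen for fields of different degrees.

Both theorems rest on one mechanism. We place many copies of a pattern
far apart, in positions prescribed by the Chinese remainder theorem,
as was done by Mentzen \cite{Mentzen} and in \cite{BBHLN,BBN,GK}. We
also take from \cite{GK} the idea to compare the fields at split
primes. However, these papers start from a linear map between the two
lattices, which we do not have. Instead, we turn the copies into a
covering of one product set by finitely many others. A generic choice
of the missing residue classes then matches the primes of the two
fields, and the linear map emerges from this matching.

We proceed as follows. Section~\ref{sec:setting} introduces the
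shifts, together with some examples that mark the limits of our
results. The matching of primes is constructed in
Section~\ref{sec:match}. We apply it to a single translation in
Section~\ref{sec:single}, and to common factors in
Section~\ref{sec:common}.

\section{Setting and first examples}\label{sec:setting}

Throughout, $K$ and $L$ are number fields, and $k,\ell\geqslant 2$ are
integers. Non-zero prime ideals of $\cO_K$ and $\cO_L$ are denoted by
$\fp$ and $\fq$, respectively, and $p$ is a rational prime. `Almost
all' means all but finitely many.

A set $S\subseteq\cO_K$ is \emph{admissible} if, for every $\fp$, it
misses at least one residue class modulo $\fp^k$. For subsets of
$\cO_L$, we use $\fq^{\ell}$ instead. The admissible sets form a
closed, translation-invariant subset $\XX_{K,k}$ of
$\{0,1\}^{\cO_K}$. We only work with this description. It agrees with
the usual one by \cite[Thm.~5.3]{BBHLN}; see also \cite{GK}.

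\begin{fact}
  The space\/ $\XX_{K,k}$ is the orbit closure of the set of\/
  $k$-free integers of\/ $K$. \qed
\end{fact}

Subsets of admissible sets are admissible, so the finite admissible
sets are dense in $\XX_{K,k}$. A finite set $P$ automatically misses a
class modulo $\fp^k$ when $\fp$ lies above a prime $p>\card(P)$. Also,
as $\No(\fp)^k\geqslant 4$, every set with at most three elements is
admissible.

Recall that $\fp$ has \emph{degree one} if $\cO_K/\fp=\FF_p$. These
primes have Dirichlet density $1$, and almost all of them satisfy
$\cO_K/\fp^k\simeq\ZZ/p^k\ZZ$. Any $\xi\in K$ is integral at almost
all of them, and we write $\xi(\fp)\in\FF_p$ for its residue. If
$\xi_1,\dots,\xi_s$ generate $K$, they generate the localisation of
$\cO_K$ at $p$ for almost all $p$. A prime $\fp$ of degree one above
such a $p$ is then determined by the residues $\xi_i(\fp)$.

\begin{lemma}\label{lem:residues}
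  Let\/ $\xi_1,\dots,\xi_s\in K$ and\/ $\eta_1,\dots,\eta_s\in L$.
  Assume that, for infinitely many\/ $p$, there are primes\/ $\fp$
  and\/ $\fq$ of degree one above\/ $p$ with\/
  $\xi_i(\fp)=\eta_i(\fq)$ for all\/ $i$. Then,
  $\xi_i\mapsto\eta_i$ defines an isomorphism\/
  $\QQ(\xi_1,\dots,\xi_s)\to\QQ(\eta_1,\dots,\eta_s)$.
\end{lemma}

\begin{proof}
  If an integer polynomial vanishes at $(\xi_1,\dots,\xi_s)$, its
  value at $(\eta_1,\dots,\eta_s)$ has residue $0$ at infinitely many
  $\fq$, and is thus $0$. The converse follows by symmetry.
\end{proof}

For an extension $K/F$, let $D(K/F)$ be the set of primes of $F$ that
have a divisor of relative degree one in $K$. Two extensions $K$ and
$L$ of $F$ are \emph{Kronecker equivalent} over $F$ if $D(K/F)$ and
$D(L/F)$ differ by a set of Dirichlet density $0$; see
\cite{Jehne,Klingen}. Let $E/F$ be a finite Galois extension that
contains $K$ and $L$. A prime that is unramified in $E$ lies in
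$D(K/F)$ if and only if its Frobenius class meets $\Gal(E/K)$. Since
no finite group is covered by the conjugates of a proper subgroup,
Chebotarev's density theorem \cite[Thm.~VII.13.4]{N} gives the
following.

\begin{fact}\label{fact:Kron}
  If\/ $K$ and\/ $L$ are Kronecker equivalent over\/ $F$, the sets\/
  $D(K/F)$ and\/ $D(L/F)$ contain the same primes among those
  unramified in\/ $E$. If\/ $D(K/F)$ has density\/ $1$, one has\/
  $K=F$. \qed
\end{fact}

We need two elementary properties of the shifts.

\begin{lemma}\label{lem:empty}
  For\/ $0\ne v\in\cO_K$, the closure of every\/ $T_v$-orbit in\/
  $\XX_{K,k}$ contains\/ $\varnothing$. In particular,
  $\varnothing$ is the only periodic point of\/ $T_v$.
\end{lemma}

\begin{proof}
  Let $S\in\XX_{K,k}$ and $z_1,\dots,z_s\in\cO_K$. Choose unramified
  primes $\fp_j\nmid v$ of degree one above distinct rational primes,
  and classes $a_j$ modulo $\fp_j^k$ that $S$ misses. There is an
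  $n\in\ZZ$ with $z_j+nv\equiv a_j\bmod\fp_j^k$ for all $j$. Then,
  $S-nv$ contains none of the $z_j$.
\end{proof}

\begin{lemma}\label{lem:maximal}
  The admissible sets that are maximal with respect to inclusion are
  dense in\/ $\XX_{K,k}$.
\end{lemma}

\begin{proof}
  Let $P\ne\varnothing$ be finite and admissible, and let
  $M\supseteq P$ be finite. It suffices to find a maximal $S$ with
  $S\cap M=P$. Fix $e\in P$, and choose distinct primes $\fp_z$, for
  $z\in M\setminus P$, such that $M$ injects into each $\cO_K/\fp_z$.
  Let $\varPi$ consist of the $\fp_z$ and of all primes above those
  $p$ that satisfy $p\leqslant\card(P)+\sum_z\No(\fp_z)^k$.

  For each $z$, and each class modulo $\fp_z^k$ other than that of
  $z$, add to $P$ one point of this class which is congruent to $e$
  modulo $\fp^k$ for all $\fp\in\varPi\setminus\{\fp_z\}$. Modulo
  $\fp_z^k$, the resulting set misses precisely the class of $z$. At
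  the other primes in $\varPi$, it meets the same classes as $P$. So,
  it is admissible. By Zorn's lemma, it lies in a maximal admissible
  set, and the latter cannot contain any $z\in M\setminus P$.
\end{proof}

Next, let us record the obvious maps between our shifts.

\begin{prop}\label{prop:affine}
  Let\/ $k\leqslant\ell$, let\/ $\tau\colon K\to L$ be a field
  embedding, and let\/ $y_0,u\in\cO_L$ with\/ $u\ne 0$. Then,
  $S\mapsto y_0+u\,\tau(S)$ is a continuous injection\/
  $\XX_{K,k}\to\XX_{L,\ell}$ that intertwines\/ $T_v$ with\/
  $T_{u\tau(v)}$. It is a homeomorphism when\/ $k=\ell$, $\tau$ is an
  isomorphism, and\/ $u$ is a unit.
\end{prop}

\begin{proof}
  We only have to check that the image of $S\in\XX_{K,k}$ misses a
  class modulo $\fq^{\ell}$. This is clear if $\fq\mid u$, or if
  $\tau(\cO_K)$ does not map onto $\cO_L/\fq^{\ell}$. Otherwise, as
  $\ell\geqslant 2$, the prime $\fq$ is unramified over
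  $\fp=\tau^{-1}(\fq)$, and our affine map induces a bijection
  $\cO_K/\fp^{\ell}\to\cO_L/\fq^{\ell}$. Now, $S$ misses a class
  modulo $\fp^{\ell}$ because $k\leqslant\ell$.
\end{proof}

\begin{remark}\label{rem:visible}
  There are many non-affine equivariant maps, such as the one that
  deletes each $z\in S$ with $z+1\in S$. Some hypothesis like
  injectivity or surjectivity is thus needed below.

  Moreover, rigidity of the full action does not imply rigidity of a
  single translation. The shift of visible lattice points consists of
  the subsets of $\ZZ^2$ that miss a class modulo $p\ZZ^2$ for every
  $p$, and its normaliser is affine \cite{BBHLN}. However, the map
  $(m,n)\mapsto(m+n^2,n)$ permutes the classes modulo each $p\ZZ^2$.
  It thus induces a non-affine homeomorphism of this shift which
  commutes with the translation by $(1,0)$. \exend
\end{remark}

\section{Matching the primes}\label{sec:match}

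Let $\vL\ne 0$ be a free Abelian group of finite rank. We let it act
on $\XX_{K,k}$ and on $\XX_{L,\ell}$ by translations, via injective
homomorphisms $\alpha\colon\vL\to\cO_K$ and $\beta\colon\vL\to\cO_L$.
Fix $0\ne t_0\in\vL$, and set $v=\alpha(t_0)$ and $w=\beta(t_0)$. The
following notion captures all we will use of an equivariant map or a
common factor.

\begin{definition}
  A \emph{link} from $K$ to $L$ is a non-empty finite family of pairs
  $(P_i,\cQ_i)$, where $P_i\subset\cO_K$ is finite and $\cQ_i$ is a
  finite collection of non-empty finite subsets of $\cO_L$, with the
  following property. Take any indices $i_1,\dots,i_s$, with
  repetitions allowed. Whenever $t_1,\dots,t_s\in\vL$ are sufficiently
  far apart from each other and
  $\bigcup_j\bigl(P_{i_j}+\alpha(t_j)\bigr)$ is admissible, there are
  $Q_j\in\cQ_{i_j}$ such that $\bigcup_j\bigl(Q_j+\beta(t_j)\bigr)$ is
  admissible.
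\end{definition}

Set $\vL_p=\vL/p^{\max(k,\ell)}\vL$ and $\widehat{\vL}=\prod_p\vL_p$.
For $t\in\vL_p$, the classes $\alpha(t)\bmod\fp^k$ and
$\beta(t)\bmod\fq^{\ell}$ are well defined for all primes above $p$.
We also need the compact groups
$H_K=\prod_{\fp}\cO_K/\fp^k$ and $H_L=\prod_{\fq}\cO_L/\fq^{\ell}$.
For $a\in H_K$ and a finite set $P\subset\cO_K$, define
\[
\begin{split}
  E_p(P,a) \, & = \, \bigl\{ t\in\vL_p :
     z+\alpha(t)\equiv a_{\fp}\bmod\fp^k
     \text{ for some $z\in P$ and some $\fp\mid p$} \bigr\}, \\
  B(P,a) \, & = \, \prod_p \bigl(\vL_p\setminus E_p(P,a)\bigr)
     \, \subseteq \, \widehat{\vL}.
\end{split}
\]
So, $B(P,a)$ is the set of all positions at which $P$ misses the
classes given by $a$. The sets $E_p(Q,b)$ and $B(Q,b)$, for
$Q\subset\cO_L$ and $b\in H_L$, are defined analogously with $\beta$.

\begin{lemma}\label{lem:transfer}
  Let\/ $(P_i,\cQ_i)$ be a link. For every\/ $a\in H_K$, there is
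  some\/ $b\in H_L$ such that\/
  $B(P_i,a)\subseteq\bigcup_{Q\in\cQ_i}B(Q,b)$ holds for all\/ $i$.
\end{lemma}

\begin{proof}
  For each $i$ and $t\in B(P_i,a)$, the set of all $b$ with
  $t\in\bigcup_{Q\in\cQ_i}B(Q,b)$ is closed in $H_L$. By compactness,
  it suffices to find $b$ for finitely many pairs $(i_j,t_j)$. Let $R$
  exceed the sum, over $j$, of the cardinalities of $P_{i_j}$ and of
  all members of $\cQ_{i_j}$. Choose $t'_j\in\vL$, sufficiently far
  apart, such that $t'_j$ and $t_j$ have the same image in $\vL_p$ for
  all $p\leqslant R$.

  The set $\bigcup_j\bigl(P_{i_j}+\alpha(t'_j)\bigr)$ misses $a_{\fp}$
  for all $\fp$ above the primes $p\leqslant R$, and it has fewer than
  $R$ elements. It is thus admissible, and the link provides sets
  $Q_j\in\cQ_{i_j}$ such that $\bigcup_j\bigl(Q_j+\beta(t'_j)\bigr)$
  is admissible. For $\fq$ above $p\leqslant R$, let $b_{\fq}$ be a
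  class that this set misses. For the other $\fq$, let $b_{\fq}$
  differ from the fewer than $R$ classes met by the sets
  $Q_j+\beta(t_j)$. Then, $t_j\in B(Q_j,b)$ for all $j$.
\end{proof}

\begin{lemma}\label{lem:boxes}
  If a non-empty product\/ $\prod_p A_p$ is covered by finitely many
  products\/ $\prod_p A^{(j)}_p$, there is an index\/ $j$ such that\/
  $A_p\subseteq A^{(j)}_p$ for almost all\/ $p$.
\end{lemma}

\begin{proof}
  Otherwise, we can choose distinct primes $p_j$ and elements of
  $A_{p_j}\setminus A^{(j)}_{p_j}$. Any point of $\prod_p A_p$ with
  these coordinates is not covered.
\end{proof}

This brings us to our main tool.

\begin{prop}\label{prop:key}
  Let\/ $(P_i,\cQ_i)$ be a link from\/ $K$ to\/ $L$ such that\/
  $P=\bigcup_i P_i$ is admissible. Then, $k\leqslant\ell$, and there
  are sets\/ $Q_i\in\cQ_i$ with the following property. For almost
  every prime\/ $\fq$ of degree one, there are a prime\/ $\fp$ of
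  degree one above the same\/ $p$ and a constant\/ $c\in\FF_p$ such
  that
  \begin{enumerate}\itemsep=2pt
  \item $(\alpha(t)/v)(\fp)=(\beta(t)/w)(\fq)$ for all\/ $t\in\vL$;
  \item for every\/ $i$ and every\/ $y\in Q_i$, there is some\/
    $z\in P_i$ with\/ $(y/w)(\fq)=(z/v)(\fp)+c$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $Y$ be the union of all members of all $\cQ_i$, which is a
  finite set. Below, a \emph{large} $p$ is one beyond a suitable
  bound. In particular, it is unramified in $K$ and $L$, coprime with
  $v$ and $w$, and larger than $[K:\QQ]\card(P)$. Call $\fp$
  \emph{full} if $\alpha(\vL)$ maps onto $\cO_K/\fp^k$. Every prime of
  degree one above a large $p$ is full. We choose $a\in H_K$ subject
  to three conditions.
  \begin{enumerate}\itemsep=2pt
  \item[(a)] For every $\fp$, the set $P$ misses the class $a_{\fp}$.
  \item[(b)] If $\fp$ lies above a large $p$ and is not full, the set
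    $P+\alpha(\vL)$ misses $a_{\fp}$.
  \item[(c)] If $\fp\ne\fp'$ have degree one and lie above the same
    large $p$, one has
  \[
     (a_{\fp}/v)(\fp)-(a_{\fp'}/v)(\fp') \, \ne \,
     (z/v)(\fp)-(z'/v)(\fp')-\bigl((y-y')/w\bigr)(\fq)
  \]
    for all $z,z'\in P$, all $y,y'\in Y$ and all $\fq\mid p$ of degree
    one.
  \end{enumerate}
  Condition (a) can be met because $P$ is admissible, and (b) because
  the image of $\alpha(\vL)$ has index at least $p>\card(P)$. For (c),
  choose the classes at the primes of degree one above $p$ one after
  the other. Each of them has to avoid a number of residues modulo
  $\fp$ that is bounded independently of $p$.

  By (a), each $B(P_i,a)$ contains $0$. So,
  Lemmas~\ref{lem:transfer} and~\ref{lem:boxes} give $b\in H_L$ and
  $Q_i\in\cQ_i$ such that
  \begin{equation}\label{eq:cover}
     E_p(Q_i,b) \, \subseteq \, E_p(P_i,a)
     \qquad\text{for all $i$ and almost all $p$}.
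  \end{equation}
  Fix a large $p$ for which this holds, and a prime $\fq\mid p$ of
  degree one. Denote the kernels of $\vL_p\to\cO_K/\fp^k$ and
  $\vL_p\to\cO_L/\fq^{\ell}$ by $N_{\fp}$ and $N_{\fq}$. The quotient
  $\vL_p/N_{\fq}$ is cyclic of order $p^{\ell}$, and is generated by
  $t_0$.

  For $y\in Q_i$, the set
  $C=\{t\in\vL_p : y+\beta(t)\equiv b_{\fq}\bmod\fq^{\ell}\}$ is a
  coset of $N_{\fq}$. By \eqref{eq:cover} and (b), it is covered by
  fewer than $p$ cosets of the form
  \[
     \{t\in\vL_p : z+\alpha(t)\equiv a_{\fp}\bmod\fp^k\},
     \qquad\text{with $z\in P_i$ and $\fp\mid p$ full}.
  \]
  As $\vL_p$ is a $p$-group, each of these cosets either contains $C$
  or meets it in at most $\card(C)/p$ points. Hence, one of them
  contains $C$. For the corresponding pair $(z,\fp)$, we get
  $N_{\fq}\subseteq N_{\fp}$, so $\cO_K/\fp^k\simeq\vL_p/N_{\fp}$ is a
  quotient of $\ZZ/p^{\ell}\ZZ$. This shows that $\fp$ has degree one
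  and that $k\leqslant\ell$.

  Any $t\in\vL$ is congruent to $mt_0$ modulo $N_{\fq}$ for some
  $m\in\ZZ$, hence also modulo $N_{\fp}$. Both sides in (1) then equal
  $m$ modulo $p$. Applying (1) to an element of $C$, we obtain
  \begin{equation}\label{eq:match}
     (y/w)(\fq) \, = \, (z/v)(\fp) + (b_{\fq}/w)(\fq)
     - (a_{\fp}/v)(\fp).
  \end{equation}
  It remains to see that $\fp$ does not depend on $i$ and $y$. If
  $y'\in Q_{i'}$ led to a pair $(z',\fp')$ with $\fp'\ne\fp$, the
  difference of the two instances of \eqref{eq:match} would violate
  (c). So, (2) holds with $c=(b_{\fq}/w)(\fq)-(a_{\fp}/v)(\fp)$.
\end{proof}

\section{A single translation}\label{sec:single}

In this section, $v\in\cO_K$ and $w\in\cO_L$ are non-zero, and
$\phi\colon\XX_{K,k}\to\XX_{L,\ell}$ is a continuous map with
\begin{equation}\label{eq:morph}
   \phi(S+v) \, = \, \phi(S)+w \qquad\text{for all } S\in\XX_{K,k}.
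\end{equation}
We use Section~\ref{sec:match} with $\vL=\ZZ$, $t_0=1$, $\alpha(n)=nv$
and $\beta(n)=nw$.

By Lemma~\ref{lem:empty}, we have $\phi(\varnothing)=\varnothing$. By
continuity, each $y\in\cO_L$ has a finite window $M_y\subset\cO_K$
such that $y\in\phi(S)$ if and only if $y\in\phi(S\cap M_y)$. Note
that $\phi$ need not be a sliding block map, as nothing relates the
windows on different lines $y+\ZZ w$.

\begin{lemma}\label{lem:links}
  If\/ $y_i\in\phi(P_i)$ holds for finitely many finite admissible
  sets\/ $P_i$, the pairs\/ $\bigl(P_i,\{\{y_i\}\}\bigr)$ form a link
  from\/ $K$ to\/ $L$.

  If\/ $\phi$ is surjective and\/ $y\in\cO_L$, the pair\/
  $(\{y\},\cQ)$ is a link from\/ $L$ to\/ $K$, where\/ $\cQ$ consists
  of all admissible\/ $Q\subseteq M_y$ with\/ $y\in\phi(Q)$.
\end{lemma}

\begin{proof}
  Let $S=\bigcup_j(P_{i_j}+n_jv)$ be admissible. When the $n_j$ are
  far enough apart, $S-n_jv$ agrees with $P_{i_j}$ on the window of
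  $y_{i_j}$. Then, the admissible set $\phi(S)$ contains all points
  $y_{i_j}+n_jw$, which gives the first claim.

  For the second, $\phi(\varnothing)=\varnothing$ shows that the
  members of $\cQ$ are non-empty. If the points $y+n_jw$ form an
  admissible set, this set equals $\phi(S)$ for some $S$. Then,
  $Q_j=(S-n_jv)\cap M_y$ lies in $\cQ$, and
  $\bigcup_j(Q_j+n_jv)\subseteq S$ is admissible.
\end{proof}

\begin{lemma}\label{lem:conj}
  Let\/ $y_i\in\phi(P_i)$ for\/ $0\leqslant i\leqslant s$, where\/
  $\bigcup_i P_i$ is finite and admissible. Then, $k\leqslant\ell$,
  and there are points\/ $z_i\in P_i$ such that
  \[
     \xi_i \, = \, \frac{z_i-z_0}{v} \;\longmapsto\;
     \eta_i \, = \, \frac{y_i-y_0}{w}
  \]
  defines an isomorphism\/
  $\QQ(\xi_1,\dots,\xi_s)\to\QQ(\eta_1,\dots,\eta_s)$. If all\/ $P_i$
  are singletons, almost every\/ $\fq$ of degree one admits a prime\/
  $\fp$ of degree one above the same\/ $p$ with\/
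  $\xi_i(\fp)=\eta_i(\fq)$ for all\/ $i$.
\end{lemma}

\begin{proof}
  Apply Proposition~\ref{prop:key} to the first link from
  Lemma~\ref{lem:links}, and eliminate $c$ by taking differences. For
  almost every $\fq$ of degree one, this gives $\fp$ and points
  $z_i\in P_i$ with $\xi_i(\fp)=\eta_i(\fq)$. Some choice of the $z_i$
  occurs for infinitely many $\fq$, and Lemma~\ref{lem:residues}
  applies.
\end{proof}

We can now produce the affine map.

\begin{prop}\label{prop:dominate}
  Assume that\/ $\phi(\{z\})\ne\varnothing$ for all\/ $z\in\cO_K$.
  Then, $k\leqslant\ell$, and there are a field embedding\/
  $\tau\colon K\to L$ and elements\/ $y_0,u\in\cO_L$ with\/
  $u\,\tau(v)=w$ such that\/ $\iota(z)=y_0+u\,\tau(z)$ satisfies\/
  $\phi(S)\subseteq\iota(S)$ for all\/ $S\in\XX_{K,k}$.
\end{prop}

\begin{proof}
  Write $K=\QQ(\theta)$ with $\theta\in\cO_K$, and pick
  $y_0\in\phi(\{0\})$ and $y_1\in\phi(\{\theta v\})$.
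  Lemma~\ref{lem:conj} gives $k\leqslant\ell$ and an embedding $\tau$
  with $\tau(\theta)=(y_1-y_0)/w$. Set $u=w/\tau(v)$.

  Let $z\in\cO_K$ and $y\in\phi(\{z\})$. The set $\{0,\theta v,z\}$ is
  admissible, so we may apply Lemma~\ref{lem:conj} to these three
  singletons. The resulting embedding of $K$ sends $\theta$ to
  $\tau(\theta)$, hence equals $\tau$, and it sends $z/v$ to
  $(y-y_0)/w$. This means $\phi(\{z\})=\{\iota(z)\}$. In particular,
  $u=\iota(1)-\iota(0)$ lies in $\cO_L$.

  Now, let $y\in\phi(S)$, so $y\in\phi(P)$ for the non-empty finite
  set $P=S\cap M_y$. Choose $z_0\in P$, and set $z_1=z_0+m\theta v$,
  where $m$ is the product of all $p^k$ with
  $p\leqslant\card(P)+1$. Then, $P\cup\{z_1\}$ is admissible. We apply
  Lemma~\ref{lem:conj} to the sets $\{z_0\}$, $\{z_1\}$ and $P$, with
  the image points $\iota(z_0)$, $\iota(z_1)$ and $y$. This gives a
  point $z\in P$ and an embedding of $K$ with
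  \[
     m\theta \, \longmapsto \, \tau(m\theta)
     \qquad\text{and}\qquad
     \frac{z-z_0}{v} \, \longmapsto \, \frac{y-\iota(z_0)}{w}.
  \]
  Once again, this embedding is $\tau$, so $y=\iota(z)\in\iota(S)$.
\end{proof}

The assumption of Proposition~\ref{prop:dominate} is obvious for
injective maps. For surjective ones, it takes more work, because a
point of the image could a priori require a large pattern to produce
it.

\begin{prop}\label{prop:onto}
  If\/ $\phi$ is surjective, one has\/ $\ell\leqslant k$ and\/
  $\phi(\{z\})\ne\varnothing$ for all\/ $z\in\cO_K$.
\end{prop}

\begin{proof}
  Let $y\in\cO_L$. We apply Proposition~\ref{prop:key}, with the roles
  of $K$ and $L$ exchanged, to the second link from
  Lemma~\ref{lem:links}. This gives $\ell\leqslant k$ and a non-empty
  set $Q$ with $y\in\phi(Q)$ such that, for almost every $\fp$ of
  degree one, all $z\in Q$ have the same residue $(z/v)(\fp)$. So, $Q$
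  is a singleton. For each $y$, we can thus fix a point $z(y)\in\cO_K$
  with $y\in\phi(\{z(y)\})$. It remains to show that
  $y\mapsto z(y)$ is onto.

  Write $L=\QQ(\eta)$ with $\eta\in\cO_L$, and set
  $\xi=\bigl(z(\eta w)-z(0)\bigr)/v$. By Lemma~\ref{lem:conj}, there
  is an embedding $\sigma\colon L\to K$ with $\sigma(\eta)=\xi$.
  Moreover, almost every $\fq$ of degree one has a partner $\fp$ of
  degree one with $\xi(\fp)=\eta(\fq)$. As $\fq$ is determined by $p$
  and this residue for large $p$, the prime $\fp$ lies above
  $\sigma(\fq)$. Consequently, $D\bigl(K/\sigma(L)\bigr)$ has density
  $1$, and $\sigma$ is an isomorphism by Fact~\ref{fact:Kron}.

  Next, Lemma~\ref{lem:conj} for the three image points $0$, $\eta w$
  and $y$ shows that
  \[
     z(y) \, = \, z(0) + u'\sigma(y), \qquad\text{where }
     u' = v/\sigma(w) = z(1)-z(0) \in\cO_K .
  \]
  We are done if $u'$ is a unit. Suppose that some $\fp=\sigma(\fq)$
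  divides $u'$. Let $s=\No(\fq)^{\ell}$, and choose representatives
  $y_1,\dots,y_s$ of all classes modulo $\fq^{\ell}$ that are
  divisible by every other prime of $L$ above the primes
  $p\leqslant s$. The points $z(y_j)$ then lie in a single class
  modulo each prime of $K$ above these $p$, including $\fp$. So, they
  form an admissible set, and there is an $a\in H_K$ with
  $0\in B(\{z(y_j)\},a)$ for all $j$. By Lemmas~\ref{lem:links}
  and~\ref{lem:transfer}, there is then a $b\in H_L$ with
  $0\in B(\{y_j\},b)$ for all $j$. This is impossible, as one of the
  $y_j$ lies in the class $b_{\fq}$.
\end{proof}

Putting the pieces together, we obtain our main result.

\begin{theorem}\label{thm:main}
  Let\/ $K$ and\/ $L$ be number fields, let\/ $k,\ell\geqslant 2$, and
  let\/ $v\in\cO_K$ and\/ $w\in\cO_L$ be non-zero. Let\/
  $\phi\colon\XX_{K,k}\to\XX_{L,\ell}$ be continuous, with\/
  $\phi\circ T_v=T_w\circ\phi$.
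  \begin{enumerate}\itemsep=2pt
  \item The map\/ $\phi$ is injective if and only if\/
    $k\leqslant\ell$ and\/ $\phi(S)=y_0+u\,\tau(S)$ holds for a field
    embedding\/ $\tau\colon K\to L$ and elements\/ $y_0,u\in\cO_L$
    with\/ $u\,\tau(v)=w$.
  \item The map\/ $\phi$ is surjective if and only if it is of this
    form with\/ $k=\ell$, with\/ $\tau$ an isomorphism, and with\/ $u$
    a unit.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Proposition~\ref{prop:affine} gives the `if' parts. For the
  converses, Proposition~\ref{prop:dominate} applies in both cases, by
  $\phi(\varnothing)=\varnothing$ in the first and by
  Proposition~\ref{prop:onto} in the second. So, we have
  $k\leqslant\ell$ and $\phi(S)\subseteq\iota(S)$ for all $S$.

  Let $\phi$ be injective. We show $\phi(P)=\iota(P)$ for finite
  admissible $P$ by induction on $\card(P)$. Indeed,
  $\phi(P)=\iota(P')$ for some $P'\subseteq P$. If $P'\ne P$, we would
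  get $\phi(P')=\iota(P')=\phi(P)$, contrary to injectivity. By
  continuity, $\phi(S)=\iota(S)$ holds for all $S$.

  Let $\phi$ be surjective. Then, $k=\ell$ by
  Proposition~\ref{prop:onto}. Also, $\iota$ maps $\cO_K$ onto
  $\cO_L$, so $\tau$ is an isomorphism and $u$ is a unit. Thus,
  $\psi=\iota^{-1}\circ\phi$ is a continuous surjection of $\XX_{K,k}$
  onto itself with $\psi(S)\subseteq S$ for all $S$. A preimage of a
  maximal admissible set $S$ contains $S$, and hence equals $S$. So,
  $\psi$ fixes all maximal sets, and it is the identity by
  Lemma~\ref{lem:maximal}.
\end{proof}

The case $v=w=1$ gives a dictionary between number fields and
homeomorphisms.

\begin{coro}\label{coro:dictionary}
  The system\/ $(\XX_{K,k},T_1)$ embeds into\/ $(\XX_{L,\ell},T_1)$ if
  and only if\/ $K$ embeds into\/ $L$ and\/ $k\leqslant\ell$. In this
  case, the embeddings are precisely the maps\/
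  $S\mapsto y_0+\tau(S)$ with\/ $y_0\in\cO_L$ and\/
  $\tau\colon K\to L$ a field embedding.

  One of the systems is a factor of the other if and only if\/
  $K\simeq L$ and\/ $k=\ell$, and every factor map is a conjugacy. The
  centraliser of\/ $T_1$ in the group of all homeomorphisms of\/
  $\XX_{K,k}$ is\/ $\cO_K\rtimes\Aut(K)$. \qed
\end{coro}

Theorem~\ref{thm:main} also shows that a homeomorphism of $\XX_{K,k}$
which conjugates \emph{one} non-zero translation into another
normalises the entire translation group. These homeomorphisms form the
group $\cO_K\rtimes\bigl(\cO_K^{\times}\rtimes\Aut(K)\bigr)$, which
recovers the normaliser from \cite{BBN,GK}.

If one is willing to choose a generator, the field can even be stored
in an ordinary one-dimensional subshift. For an algebraic integer
$\theta\notin\ZZ$, set $\varSigma_{\theta}=\ZZ\cup(\theta+\ZZ)$ and
\[
   \YY_{\theta,k} \, = \,
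   \{ S\in\XX_{\QQ(\theta),k} : S\subseteq\varSigma_{\theta} \}.
\]
With $T_1$ as the shift, this is a subshift over an alphabet of four
letters.

\begin{coro}
  The subshifts\/ $\YY_{\theta,k}$ and\/ $\YY_{\theta'\!,\ell}$ are
  topologically conjugate if and only if\/ $k=\ell$ and\/ $\theta$ is
  an algebraic conjugate of an element of\/ $\pm\theta'+\ZZ$.
\end{coro}

\begin{proof}
  The condition is sufficient by Proposition~\ref{prop:affine},
  because $\varSigma_{-\theta}=\varSigma_{\theta}-\theta$. Conversely,
  a conjugacy $\psi$ gives a map $\phi(S)=\psi(S\cap\varSigma_{\theta})$
  that satisfies \eqref{eq:morph} with $v=w=1$, and it sends $\{0\}$
  and $\{\theta\}$ to non-empty subsets of $\varSigma_{\theta'}$. By
  Lemma~\ref{lem:conj}, we have $k\leqslant\ell$, and $\theta$ is
  conjugate to a difference of two elements of $\varSigma_{\theta'}$.
  This difference lies in $\pm\theta'+\ZZ$, as $\theta\notin\ZZ$.
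  Finally, $\ell\leqslant k$ follows by symmetry.
\end{proof}

\section{Common factors}\label{sec:common}

Let us return to a general group $\vL$, with $\alpha$, $\beta$, $v$
and $w$ as in Section~\ref{sec:match}. A \emph{common factor} of the
two actions is a compact Hausdorff $\vL$-space $Z$ together with
continuous, equivariant surjections $\pi\colon\XX_{K,k}\to Z$ and
$\pi'\colon\XX_{L,\ell}\to Z$. It is \emph{non-trivial} if it has more
than one point. We do not require $Z$ to be a subshift.

Let $F_{\alpha}\subseteq K$ and $F_{\beta}\subseteq L$ be the fields
generated by the ratios $\alpha(t)/v$ and $\beta(t)/w$, respectively,
for $t\in\vL$.

\begin{theorem}\label{thm:common}
  The following statements are equivalent.
  \begin{enumerate}\itemsep=2pt
  \item For some integer\/ $m\geqslant 1$, the actions of\/ $m\vL$
    on\/ $\XX_{K,k}$ and\/ $\XX_{L,\ell}$ have a non-trivial common
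    factor.
  \item One has\/ $k=\ell$, the assignment\/
    $\alpha(t)/v\mapsto\beta(t)/w$ identifies\/ $F_{\alpha}$ and\/
    $F_{\beta}$ with one field\/ $F$, and\/ $K$ and\/ $L$ are
    Kronecker equivalent over\/ $F$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  $(1)\Rightarrow(2)$: The ratios do not change when $\vL$ and $t_0$
  are replaced by $m\vL$ and $mt_0$, so we may assume $m=1$. By
  Lemma~\ref{lem:empty}, every orbit closure in $Z$ contains
  $\pi(\varnothing)$. As $\pi'(\varnothing)$ is a fixed point, this
  gives $\pi(\varnothing)=\pi'(\varnothing)$.

  Since $Z$ is non-trivial, there is a finite admissible set $P$ with
  $\pi(P)\ne\pi(\varnothing)$. Let $U$ and $U_0$ be disjoint
  neighbourhoods of $\pi(P)$ and $\pi(\varnothing)$. By continuity,
  there are finite sets $M\supseteq P$ and $M'\subset\cO_L$ such that
  \[
     S\cap M=P \;\Longrightarrow\; \pi(S)\in U
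     \qquad\text{and}\qquad
     S'\cap M'=\varnothing \;\Longrightarrow\; \pi'(S')\in U_0 .
  \]
  We claim that $P$, paired with the collection of all singletons in
  $M'$, is a link. Let $S=\bigcup_j\bigl(P+\alpha(t_j)\bigr)$ be
  admissible, with the $t_j$ far apart, and choose $S'$ with
  $\pi'(S')=\pi(S)$. Then,
  $\pi'\bigl(S'-\beta(t_j)\bigr)=\pi\bigl(S-\alpha(t_j)\bigr)$ lies in
  $U$, so $S'-\beta(t_j)$ contains a point $y_j\in M'$. The points
  $y_j+\beta(t_j)$ lie in $S'$, and thus form an admissible set, as
  required.

  Now, Proposition~\ref{prop:key} gives $k\leqslant\ell$. It also
  gives, for almost every $\fq$ of degree one, a prime $\fp$ of degree
  one with $(\alpha(t)/v)(\fp)=(\beta(t)/w)(\fq)$ for all $t$.
  Lemma~\ref{lem:residues}, applied to a basis of $\vL$, yields the
  identification of $F_{\alpha}$ and $F_{\beta}$. As the ratios
  generate $F$, the primes $\fp$ and $\fq$ lie above the same prime of
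  $F$ when $p$ is large. So, almost every prime of degree one in
  $D(L/F)$ belongs to $D(K/F)$. Exchanging the roles of $K$ and $L$
  completes the proof of (2). \smallskip

  $(2)\Rightarrow(1)$: Write $\gamma(t)=\alpha(t)/v=\beta(t)/w\in F$,
  and let $E/F$ be a finite Galois extension that contains $K$ and
  $L$. Let $m$ be the product of all rational primes that ramify in
  $E$ or divide the norm of $v$ or of $w$. The map
  $S\mapsto\{t\in m\vL : \alpha(t)\in S\}$ is continuous and
  $m\vL$-equivariant. Its image $Z$ consists of all $A\subseteq m\vL$
  such that $\alpha(A)$ is admissible. It contains $\varnothing$ and
  $\{0\}$, and is thus a non-trivial factor.

  A prime $\fp\mid m$ imposes no condition on $A$, because
  $\alpha(m\vL)\subseteq\fp$. If $\fp\nmid m$ lies above the prime
  $\ff$ of $F$, then $v$ is invertible modulo $\fp^k$. Moreover, the
  map $\cO_F/\ff^k\to\cO_K/\fp^k$ is injective, and it is bijective if
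  and only if $\fp$ has relative degree one. Consequently,
  \[
     Z \, = \, \bigl\{ A\subseteq m\vL : \gamma(A)
     \text{ misses a class modulo $\ff^k$ for each
     $\ff\in D(K/F)$ with $\ff\nmid m$} \bigr\}.
  \]
  By Fact~\ref{fact:Kron}, we may replace $K$ by $L$ in this
  description. So, $Z$ is also a factor of $\XX_{L,\ell}$.
\end{proof}

For the full actions, there is no room for a non-trivial Kronecker
equivalence.

\begin{coro}\label{coro:full}
  Let\/ $\alpha$ and\/ $\beta$ be bijective. If\/ $\XX_{K,k}$ and\/
  $\XX_{L,\ell}$ have a non-trivial common factor, then\/ $k=\ell$,
  and\/ $\beta\circ\alpha^{-1}$ is a field isomorphism followed by the
  multiplication with a unit. In particular, every non-trivial factor
  of\/ $(\XX_{K,k},\cO_K)$ determines\/ $K$ and\/ $k$.
\end{coro}

\begin{proof}
  Here, $F_{\alpha}=K$ and $F_{\beta}=L$. Theorem~\ref{thm:common}
  thus gives $k=\ell$ and an isomorphism $\tau\colon K\to L$ such that
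  $\beta\circ\alpha^{-1}$ is the map $z\mapsto u\,\tau(z)$ with
  $u=w/\tau(v)$. As this map sends $\cO_K$ onto $\cO_L$, the element
  $u$ is a unit.
\end{proof}

In rank one, we have $F=\QQ$, which gives the following.

\begin{coro}\label{coro:Kron}
  Let\/ $v\in\cO_K$ and\/ $w\in\cO_L$ be non-zero. The systems\/
  $(\XX_{K,k},T_v^m)$ and\/ $(\XX_{L,\ell},T_w^m)$ have a non-trivial
  common factor for some\/ $m\geqslant 1$ if and only if\/ $k=\ell$
  and the fields are Kronecker equivalent over\/ $\QQ$. \qed
\end{coro}

Distinct quadratic fields are never Kronecker equivalent. So, no two
of the shifts studied in \cite{BBN} have a non-trivial common factor,
not even for a single translation in each. In higher degrees, such
factors do occur. Arithmetically equivalent fields \cite{Perlis} are
one source. For another, take a Galois extension of $\QQ$ with group
$A_4$. The conjugates of a subgroup of order $2$ cover the Klein
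four-group, so the cubic subfield is Kronecker equivalent to the
sextic ones. Suitable powers of the corresponding homeomorphisms thus
share a non-trivial factor, although neither is a factor of the other
by Theorem~\ref{thm:main}.

\begin{remark}
  The visible lattice points were compared with the square-free
  Gaussian integers in \cite[Sec.~5]{BBN}. In fact, their shift has no
  non-trivial common factor with any $\XX_{K,k}$, again not even for
  one non-zero translation in each. Indeed, let $P$ be a finite
  element of the visible shift, and let $0\ne t\in\ZZ^2$. If $m$ is
  divisible by all $p\leqslant\card(P)$, the set $P+\ZZ mt$ also
  belongs to this shift, because it meets at most $p\card(P)<p^2$
  classes modulo $p\ZZ^2$ for larger $p$. So, periodic points are
  dense in every factor of the visible shift. In contrast, a factor of
  $\XX_{K,k}$ has only one periodic point, by Lemma~\ref{lem:empty}.
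  \exend
\end{remark}

Our arguments make no use of entropy, and they do not answer the
question from \cite{BBN} whether the number $\zeta_K(k)$ alone
determines a quadratic field $K$ and the exponent $k$. On the
dynamical side, it would be interesting to know which other sieves are
rigid under a single translation. Remark~\ref{rem:visible} suggests
that the decisive feature is the presence of infinitely many moduli
with a cyclic quotient, which the primes of degree one have supplied
here.

\end{document}
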